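\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Permutations destroying linear equations in finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75, 11B30}
\keywords{Permutation, invariant linear equation, solution-free set, perfect matching}

\begin{abstract}
A permutation of $\Z_n$ destroys a system of linear equations if it takes no non-trivial solution to a solution. In 2015, Hegarty and Martinsson asked which systems can be destroyed for all large $n$, and whether a single translation invariant equation has this property exactly when it has at most three variables. We show that the deciding quantity is the exponent $\gamma$ of the largest solution-free subset of $\{1,\dots,N\}$. For an arbitrary invariant system, $\gamma>1/2$ is sufficient and $\gamma\geq 1/2$ is necessary. For a single equation, $\gamma>1/2$ is necessary and sufficient, and a destroying permutation modulo one large prime implies the existence of one for every large modulus. The second question then has a negative answer in every number of variables beyond three: all convex equations can be destroyed, as can all invariant equations whose coefficients lie off a certain hypersurface. No equation of genus two or more can be destroyed for all large $n$.
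\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\cL$ be a finite system of equations
\begin{equation}\label{eq:system}
a_{j1}x_1+\dots+a_{jk}x_k=0, \qquad j=1,\dots,m,
\end{equation}
with integer coefficients, not all zero. Call a set $T\subseteq\{1,\dots,k\}$ \emph{null} if $\sum_{i\in T}a_{ji}=0$ for every $j$. We assume throughout that $\cL$ is \emph{invariant}, meaning that $\{1,\dots,k\}$ is null. Following Ruzsa \cite{R1}, a solution $(x_1,\dots,x_k)$ in an abelian group $G$ is \emph{trivial} if each of its level sets $\{i:x_i=g\}$ is null. A subset of $G$ is \emph{free} if it contains only trivial solutions. A permutation $\pi$ of $G$ \emph{destroys} $\cL$ if there is no tuple $(x_1,\dots,x_k)$ such that
\par (i) $(x_1,\dots,x_k)$ is a non-trivial solution of $\cL$,
\par (ii) $(\pi(x_1),\dots,\pi(x_k))$ is a solution of $\cL$.
\par\noindent
Equivalently, the graph of $\pi$ is a free subset of $G\times G$. We call $\cL$ \emph{destroyable} if $\Z_n$ has such a permutation for all sufficiently large $n$.

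Most earlier work concerns arithmetic progressions. Hegarty \cite{H} conjectured that $x_1+x_2=2x_3$ can be destroyed in $\Z_n$ whenever $n\notin\{2,3,5,7\}$, and showed that the Sidon equation $x_1+x_2=x_3+x_4$ is not destroyable. Jungi\'c and Sahasrabudhe \cite{JS} treated four-term progressions by a probabilistic argument. Hegarty's conjecture was proved for large $n$ by Hegarty and Martinsson \cite{HM}, starting from permutations found by computer. It was then proved for primes by Elkies and Swaminathan \cite{ES}, and in full by Sawhney and Stoner \cite{SS}, in both cases by modifying the map $x\mapsto 1/x$.

Hegarty and Martinsson ended their paper with two questions. The first \cite[Question 4.1]{HM} asks which systems are destroyable. They noted that an affine map destroys any equation which is not invariant, so our standing assumption loses nothing. The second \cite[Question 4.2]{HM} asks whether a single invariant equation in $k$ variables is destroyable if and only if $k\leq 3$. The evidence for this is that a random permutation preserves about $n^{k-2}$ non-trivial solutions. It turns out that the relevant parameter is not $k$, but the one studied in \cite{R1}.

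\begin{definition}\label{def:gamma}
Let $r(N)$ be the largest size of a free subset of $\{0,1,\dots,N-1\}\subseteq\Z$. The \emph{exponent} of $\cL$ is
\[
\gamma(\cL)=\limsup_{N\to\infty}\frac{\log r(N)}{\log N}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cL$ be an invariant system.
\par (i) If $\gamma(\cL)>1/2$, then $\cL$ is destroyable.
\par (ii) If $\cL$ is destroyed by a permutation of $\Z_n$ for some odd $n>1$, then $\gamma(\cL)\geq 1/2$.
\end{theorem}

The main content is part (i). Its hypothesis gives free subsets of $\Z_n\times\Z_n$ with many more than $n$ elements. The obvious ones, however, miss almost every row and column, whereas we must meet each row and each column exactly once, whatever the factorisation of $n$. Our idea is to use one free set $S\subseteq\Z_n$ twice. We keep only the lines $x+y=s$ with $s\in S$, and on each of them we keep an independent random translate of $S$. The resulting set is free for every choice of translates. If $S$ is suitably chosen, it is also likely to be the edge set of an almost regular bipartite expander, which has a perfect matching. The details are in Section \ref{sect:pfmain}.

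For a single equation we can also decide the case $\gamma=1/2$, and so obtain an exact criterion. It is proved in Section \ref{sect:pfsingle}.

\begin{theorem}\label{thm:single}
Let $\cL$ be an invariant equation $a_1x_1+\dots+a_kx_k=0$, where $k\geq3$ and all $a_i\neq0$. The following are equivalent:
\par (a) $\cL$ is destroyable;
\par (b) $\cL$ is destroyed by a permutation of $\Z_p$ for at least one prime $p>|a_1|+\dots+|a_k|$;
\par (c) $\gamma(\cL)>1/2$;
\par (d) there is a finite set $B\subseteq\Z$, in which all solutions of $\cL$ are constant, such that
\[
|a_1B+\dots+a_kB|<|B|^2 .
\]
\end{theorem}

Here $aB=\{ab:b\in B\}$. The strict inequality in the implication (b)$\Rightarrow$(c) relies on a recent theorem of Hametner and Tyrrell \cite{HT}, quoted below as Lemma \ref{lem:HT}.

Our last theorem applies the criterion. The \emph{genus} of an equation is the largest number of parts in a partition of $\{1,\dots,k\}$ into non-empty null sets. An equation is \emph{convex} if one of its coefficients has the opposite sign to all the others.

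\begin{theorem}\label{thm:examples}
Let $\cL$ be as in Theorem \ref{thm:single}.
\par (i) If $\cL$ has genus at least two, then it is not destroyable.
\par (ii) If $\cL$ is convex, and in particular if $k=3$, then it is destroyable.
\par (iii) If $k=4$ and $a_1a_2a_3a_4$ is not a perfect square, then $\cL$ is destroyable.
\par (iv) For each $k\geq3$ there is a non-zero integer polynomial $\Phi_k$ such that $\cL$ is destroyable whenever $\Phi_k(a_1,\dots,a_{k-1})\neq0$.
\end{theorem}

Thus the classification proposed in \cite[Question 4.2]{HM} holds for $k=3$ and fails for every $k\geq4$. Both $x_1+x_2+x_3=3x_4$ and $x_1+3x_2=2x_3+2x_4$ are counterexamples. By (iv), so are all but a proportion $O_k(1/H)$ of the invariant equations in $k\geq 4$ variables with coefficients bounded by $H$.

Theorem \ref{thm:examples} is proved in Section \ref{sect:pfexamples}. Two matters are left open, and we discuss them in Section \ref{sect:final}. We do not settle the case $\gamma=1/2$ for systems of several equations, and we do not know whether every equation of genus one meets the criterion of Theorem \ref{thm:single}.

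\section{Proof of Theorem \ref{thm:main}}\label{sect:pfmain}

Put $C=\max_j\sum_i|a_{ji}|$, so that $C\geq2$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from a real number $\theta$ to the nearest integer. If $x_1,\dots,x_k\in\{0,\dots,M-1\}$, then the left-hand sides of \eqref{eq:system} are smaller than $CM$ in absolute value. Hence
\begin{equation}\label{eq:nowrap}
\text{a free subset of $\{0,\dots,M-1\}$ remains free modulo any $b\geq CM$.}
\end{equation}

The complement of a null set is null. Extending the usual term for a single equation, we call $\cL$ \emph{primitive} if the intersection of any two null sets is null as well. The first lemma disposes of all other systems, by showing that they behave like the Sidon equation.

\begin{lemma}\label{lem:sidon}
If $\cL$ is not primitive, then $\gamma(\cL)\leq1/2$, and no permutation of $\Z_n$ destroys $\cL$ when $n>1$ is odd.
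\end{lemma}

\begin{proof}
Choose null sets $T,T'$ such that $T\cap T'$ is not null. Then $T\setminus T'$ is not null either. Let $A$ be a free subset of a group with no element of order two. We claim that the differences $u-v$, for $u\neq v$ in $A$, are all distinct.

If not, then $A$ contains $v,\,v+g,\,v+h,\,v+g+h$ for some $v$ and some non-zero $g,h$, and
\[
x_i=v+1_T(i)\,g+1_{T'}(i)\,h
\]
is a solution in $A$. If $g+h\neq0$, the level set of $v+g+h$ is $T\cap T'$. If $g+h=0$, then $g\neq h$, and the level set of $v+g$ is $T\setminus T'$. Either way the solution is non-trivial, which proves the claim.

In $\Z$ the claim gives $r(N)(r(N)-1)<2N$. In the graph of a permutation of $\Z_n$ there are $n(n-1)$ ordered pairs of distinct points. Their differences have both coordinates non-zero, so take at most $(n-1)^2$ values. For odd $n>1$ the graph is therefore not free.
\end{proof}

When $\cL$ is primitive, the null sets form a Boolean algebra, whose \emph{atoms} partition $\{1,\dots,k\}$. The trivial solutions are then exactly the tuples which are constant on each atom. This permits constructions of product type. The next two lemmas are versions of standard ones; compare \cite[Lemma 3.5]{H}, \cite{R1} and \cite[Lemma 2]{HS}.

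\begin{lemma}\label{lem:fibres}
Let $\cL$ be primitive, let $\phi:G\to G'$ be a homomorphism, and let $A\subseteq G$. Suppose that $\phi(A)$ is free, and that there is a free set $K\subseteq G$ such that each fibre $A\cap\phi^{-1}(s)$ lies in a translate $t_s+K$. Then $A$ is free.
\end{lemma}

\begin{proof}
Let $(x_i)$ be a solution in $A$. Then $(\phi(x_i))$ is a solution in $\phi(A)$, so it is constant on atoms. The same is then true of $(t_{\phi(x_i)})$, which is therefore a solution. Hence $(x_i-t_{\phi(x_i)})$ is a solution in $K$, and is constant on atoms too. So $(x_i)$ is constant on atoms.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $\cL$ be primitive, let $b\geq 2$, and let $D\subseteq\{0,\dots,b-1\}^{\ell}$ be non-empty and free modulo $b$. Then, for each $J\geq1$,
\[
D^{(J)}=D+bD+\dots+b^{J-1}D
\]
is a free subset of $\Z^\ell$ of size $|D|^J$. Moreover, $\gamma(\cL)\geq\log|D|/\log(b^\ell)$.
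\end{lemma}

\begin{proof}
For the first assertion use induction on $J$, starting from $D^{(0)}=\{0\}$, and apply Lemma \ref{lem:fibres} with $\phi$ the reduction modulo $b$ and $K=bD^{(J-1)}$.

Now put $q=Cb^J$ and consider the homomorphism $(y_0,\dots,y_{\ell-1})\mapsto\sum_h q^hy_h$. Its kernel contains no non-zero vector whose entries are all smaller than $q$ in absolute value. It is therefore injective on $D^{(J)}$, and every solution in the image comes from a solution in $D^{(J)}$. Thus $r(q^\ell)\geq|D|^J$, and we let $J\to\infty$.
\end{proof}

Part (ii) of the theorem follows at once. Indeed, $\cL$ is primitive by Lemma \ref{lem:sidon}, and we apply Lemma \ref{lem:digits} to the graph of the permutation, with $b=n$ and $\ell=2$.

For part (i) we need the matrix Bernstein inequality, in the following form \cite[Theorem 1.6]{Tr}. Let $Z_s$ be finitely many independent random real $n\times n$ matrices with $\E Z_s=0$ and $\|Z_s\|_{\mathrm{op}}\leq1$. If both $\sum_s\E Z_sZ_s^{\mathsf T}$ and $\sum_s\E Z_s^{\mathsf T}Z_s$ have operator norm at most $v$, then for all $t>0$,
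\begin{equation}\label{eq:bernstein}
\mathbb{P}\Big(\Big\|\sum_sZ_s\Big\|_{\mathrm{op}}\geq t\Big)\leq2n\exp\left(-\frac{t^2/2}{v+t/3}\right).
\end{equation}
The next lemma, which turns a free set into a permutation, is the main step.

\begin{lemma}\label{lem:matching}
Let $\cL$ be primitive, $n\geq3$ and $0<\kappa\leq1$. Suppose that $S\subseteq\Z_n$ is free, that
\begin{equation}\label{eq:gap}
\Big|\sum_{s\in S}e(\xi s/n)\Big|\leq(1-\kappa)|S|\qquad\text{for all non-zero }\xi\in\Z_n,
\end{equation}
and that
\begin{equation}\label{eq:size}
|S|^2\geq150\,\kappa^{-2}\,n\log(4n).
\end{equation}
Then some permutation of $\Z_n$ destroys $\cL$.
\end{lemma}

\begin{proof}
Let $t_s$, for $s\in S$, be independent uniformly random elements of $\Z_n$, and set
\[
A=\{(x,\,s-x):s\in S,\ x\in t_s+S\}\subseteq\Z_n\times\Z_n .
\]
Let $X$ be the $n\times n$ zero-one matrix with support $A$. Write
\[
\delta=|S|/n,\qquad d=|S|^2/n,\qquad\eta=\kappa/7 .
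\]

\medskip\noindent
{\sc Step 1:} The set $A$ is always free.

\smallskip
Take $\phi(x,y)=x+y$ and $K=\{(u,-u):u\in S\}$. Both $\phi(A)=S$ and $K$ are free, and the fibre of $A$ over $s$ is $(t_s,\,s-t_s)+K$. So Lemma \ref{lem:fibres} applies.

\medskip\noindent
{\sc Step 2:} With positive probability, every row sum and every column sum of $X$ is at least $(1-\eta)d$, and $\|X-\E X\|_{\mathrm{op}}\leq\eta d$.

\smallskip
A given row or column meets each line $x+y=s$ in one point. For $s\in S$ this point lies in $A$ with probability $\delta$, and these events are independent. Each of the $2n$ sums is thus binomial with mean $d$. By Chernoff's inequality, it is below $(1-\eta)d$ with probability at most $\exp(-\eta^2d/2)$.

Let $P_s$ be the permutation matrix supported on the line $x+y=s$, and let $\Delta_s$ be the diagonal matrix whose diagonal is the indicator function of $t_s+S$. Then
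\[
X=\sum_{s\in S}\Delta_sP_s,\qquad\E X=\delta\sum_{s\in S}P_s .
\]
The matrices $Z_s=(\Delta_s-\delta I)P_s$ are independent, have mean zero and norm at most one, and satisfy
\[
\E Z_sZ_s^{\mathsf T}=\E Z_s^{\mathsf T}Z_s=\delta(1-\delta)I .
\]
By \eqref{eq:bernstein} with $v=d$ and $t=\eta d$, the bound on $\|X-\E X\|_{\mathrm{op}}$ fails with probability at most $2n\exp(-\eta^2d/3)$. The total probability of failure is at most $4n\exp(-\kappa^2d/147)$, and this is less than one by \eqref{eq:size}.

\medskip\noindent
{\sc Step 3:} If $X$ has the properties in Step 2, then $A$ contains the graph of a permutation.

\smallskip
Suppose not. By Hall's theorem, $X$ has a $u\times(n+1-u)$ submatrix of zeros, for some $1\leq u\leq n$. Since $\E X$ is symmetric, the properties in Step 2 also hold for $X^{\mathsf T}$, so we may assume that $u\leq(n+1)/2$. Let $U$ be the set of rows of this submatrix, and $W$ the set of the $w=u-1$ columns outside it. All the ones in the rows of $U$ lie in the columns of $W$, so
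\begin{equation}\label{eq:lower}
1_U^{\mathsf T}X1_W\geq(1-\eta)du .
\end{equation}

The matrix $\E X$ multiplies constant vectors by $d$, and takes the character $y\mapsto e(\xi y/n)$ to its complex conjugate times $\delta\sum_{s\in S}e(\xi s/n)$. By \eqref{eq:gap}, it acts on the vectors of mean zero with norm at most $(1-\kappa)d$. Splitting $1_U$ and $1_W$ into their constant and mean zero parts, we get
\[
1_U^{\mathsf T}X1_W\leq\frac{duw}{n}+(1-\kappa)d\sqrt{u\Big(1-\frac un\Big)\,w\Big(1-\frac wn\Big)}+\eta d\sqrt{uw}.
\]
As $w<u$ and $u+w\leq n$, we have $w(1-w/n)\leq u(1-u/n)$. Hence
\begin{equation}\label{eq:upper}
1_U^{\mathsf T}X1_W\leq du\Big(1-\kappa\Big(1-\frac un\Big)+\eta\Big).
\end{equation}
Finally, $1-u/n\geq(n-1)/(2n)\geq1/3$. So \eqref{eq:lower} and \eqref{eq:upper} give $2\eta\geq\kappa/3$, contrary to the choice of $\eta$.

\medskip
The graph found in Step 3 is free by Step 1, and the lemma follows.
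\end{proof}

We can now prove Theorem \ref{thm:main}(i). Assume that $\gamma(\cL)>1/2$, so that $\cL$ is primitive by Lemma \ref{lem:sidon}. We need a set $S$ as in Lemma \ref{lem:matching} for every large $n$. We shall obtain \eqref{eq:gap} by using digits which come in pairs of consecutive integers.

Fix an integer $M$ and a free set $D_0\subseteq\{0,\dots,M-1\}$ with $|D_0|^2>C^2M$. The set $\{0,1\}\subseteq\Z$ is free, because the support of a zero-one solution is null. By \eqref{eq:nowrap} it is free modulo $2C$. Lemma \ref{lem:fibres} now shows that
\[
D=\{0,1\}+2C\,D_0\subseteq\{0,\dots,2CM-1\}
\]
is free. Put $b=2C^2M$. Then $D$ is free modulo $b$ by \eqref{eq:nowrap}, and $|D|^2=4|D_0|^2>2b$.

Given $n\geq Cb$, define $J\geq1$ by $Cb^J\leq n<Cb^{J+1}$, and let $S=D^{(J)}\subseteq\{0,\dots,b^J-1\}$. By Lemma \ref{lem:digits} and \eqref{eq:nowrap}, $S$ is free modulo $n$. Also
\begin{equation}\label{eq:Sbig}
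|S|^2>2^Jb^J>\frac{2^J}{Cb}\,n .
\end{equation}

To check \eqref{eq:gap}, let $\theta=\xi/n$ with $\xi\not\equiv0\pmod n$. The exponential sum over $S$ factorises over the digits, and the pair $\{0,1\}$ contributes a cosine to each factor:
\[
\frac1{|S|}\Big|\sum_{s\in S}e(\theta s)\Big|=\prod_{j=0}^{J-1}\frac1{|D|}\Big|\sum_{x\in D}e(b^j\theta x)\Big|\leq\prod_{j=0}^{J-1}|\cos(\pi b^j\theta)| .
\]
We claim that $\|b^j\theta\|\geq1/(Cb^2)$ for some $j<J$. Otherwise all these distances are below $1/(2b)$, so each is $b$ times the previous one, and
\[
\|b^{J-1}\theta\|=b^{J-1}\|\theta\|\geq\frac{b^{J-1}}{n}>\frac1{Cb^2},
\]
a contradiction. Hence \eqref{eq:gap} holds with $\kappa=1-\cos(\pi/(Cb^2))$, which does not depend on $n$. Since $2^J$ grows like a positive power of $n$, \eqref{eq:Sbig} implies \eqref{eq:size} for all large $n$. An application of Lemma \ref{lem:matching} finishes the proof. \qed

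\section{Proof of Theorem \ref{thm:single}}\label{sect:pfsingle}

In this section and the next, $\cL$ is the single equation $L(x)=\sum_ia_ix_i=0$, and $C=\sum_i|a_i|$. For a set $B$ we write $L(B)=a_1B+\dots+a_kB$. If the genus is one, then $\cL$ is primitive and its trivial solutions are the constant ones.

We first exclude higher genus. Counting alone does not do this, because the graph of a permutation has exactly the critical size. What it shows is that the graph would give a tiling of $\Z_n\times\Z_n$. We rule this out by Galois conjugation, a familiar device in the study of dilates of tiles (compare \cite{Ti}).

\begin{lemma}\label{lem:genus}
If $\cL$ has genus at least two, and $n>1$ is coprime to $2a_1\cdots a_k$, then no permutation of $\Z_n$ destroys $\cL$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sidon} we may assume that $\cL$ is primitive. Choose distinct atoms $T,T'$ and indices $i\in T$, $j\in T'$. No coefficient is zero, so each atom has at least two elements. Suppose that $A\subseteq\Z_n^2$ is free and $|A|=n$.

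Let $u,u',v,v'\in A$ satisfy $a_iu+a_jv=a_iu'+a_jv'$. Set $x_i=u$ and $x_j=v$, give the other variables in $T$ the value $u'$, and give all remaining variables the value $v'$. Then $L(x)=a_i(u-u')+a_j(v-v')=0$. This solution must be constant on atoms, so $u=u'$ and $v=v'$. Thus the map $(u,v)\mapsto a_iu+a_jv$ from $A\times A$ to $\Z_n^2$ is injective, and hence bijective.

For $\xi\in\Z_n^2$ put $F(\xi)=\sum_{u\in A}e(\xi\cdot u/n)$. The bijection shows that $F(a_i\xi)F(a_j\xi)=0$ whenever $\xi\neq0$. As $a_i$ and $a_j$ are coprime to $n$, both factors are Galois conjugates of $F(\xi)$ in $\mathbb{Q}(e(1/n))$. So $F(\xi)=0$ for all $\xi\neq0$, and the indicator function of $A$ is constant. This is impossible, since $0<n<n^2$.
\end{proof}

\begin{lemma}[Hametner and Tyrrell {\cite[Corollary 1.4]{HT}}]\label{lem:HT}
Let $k\geq3$, and let $p$ be a prime which divides none of the sums $\sum_{i\in T}a_i$ with $\emptyset\neq T\subsetneq\{1,\dots,k\}$. If $A\subseteq\F_p^\ell$ contains only constant solutions of $\cL$, then for some $\ell'$ there is a set $A'\subseteq\F_p^{\ell'}$ with the same property such that $|A'|^{1/\ell'}>|A|^{1/\ell}$.
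\end{lemma}

The third ingredient adapts the modelling argument of Ruzsa \cite{R2}.

\begin{lemma}\label{lem:model}
Let $B\subseteq\Z$ be a finite set with $|B|\geq2$ which contains only constant solutions of $\cL$. Then $\gamma(\cL)\geq\log|B|/\log|L(B)|$.
\end{lemma}

\begin{proof}
A non-empty proper null set would give a two-valued solution in $B$, so the genus is one. Translate $B$ into an interval $\{0,\dots,M-1\}$, and form $B^{(J)}$ in base $CM$. By \eqref{eq:nowrap} and Lemma \ref{lem:digits}, this set has $|B|^J$ elements and contains only constant solutions. With $R=|L(B)|$, we also have $|L(B^{(J)})|\leq R^J$.

For a non-zero integer $v$, the set of $\theta\in[0,1]$ with $\|\theta v\|<1/(2R^J)$ has measure $R^{-J}$. There are fewer than $R^J$ non-zero $v\in L(B^{(J)})$, so we can fix $\theta$ such that $\|\theta v\|\geq1/(2R^J)$ for all of them. Put $N=2CR^J$ and $f(x)=\lfloor N\{\theta x\}\rfloor$, where $\{\cdot\}$ is the fractional part.

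Suppose that $x_1,\dots,x_k\in B^{(J)}$ and $\sum_ia_if(x_i)=0$. Then
\[
\|\theta L(x)\|\leq\Big|\sum_ia_i\{\theta x_i\}\Big|<\frac CN=\frac1{2R^J}.
\]
Hence $L(x)=0$, and the $x_i$ are all equal. Applied to tuples of the form $(x,y,\dots,y)$, this shows that $f$ is injective on $B^{(J)}$. It also shows that $f(B^{(J)})$ is free. Thus $r(2CR^J)\geq|B|^J$ for every $J$.
\end{proof}

We now assemble the proof of Theorem \ref{thm:single}. The implication (a)$\Rightarrow$(b) is immediate, and (c)$\Rightarrow$(a) is Theorem \ref{thm:main}(i).

Assume (b). Since $p>C\geq2$, Lemma \ref{lem:genus} shows that the genus is one. The sums in Lemma \ref{lem:HT} are then non-zero and smaller than $p$ in absolute value. We may therefore apply that lemma to the graph of the permutation, which consists of $p$ points of $\F_p^2$. It gives a free set $A'\subseteq\F_p^{\ell'}$ with $|A'|>p^{\ell'/2}$, and (c) follows from Lemma \ref{lem:digits}. So (a), (b) and (c) are equivalent, and each of them forces the genus to be one.

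If (c) holds, choose $N$ and a free set $B\subseteq\{0,\dots,N-1\}$ with $|B|^2>CN$. As the genus is one, all solutions in $B$ are constant, and $|L(B)|\leq C(N-1)+1<|B|^2$. This gives (d). Conversely, a set $B$ as in (d) has at least two elements, and Lemma \ref{lem:model} gives (c). \qed

\section{Proof of Theorem \ref{thm:examples}}\label{sect:pfexamples}

Part (i) follows from Lemma \ref{lem:genus}.

For (ii) we use Behrend's construction \cite{B}. We may assume that $a_1,\dots,a_{k-1}>0$. By the pigeonhole principle, some sphere centred at the origin contains a set $B_0$ of at least $M^3/5$ points of $\{0,\dots,M-1\}^5$. Any solution in $B_0$ satisfies
\[
\sum_{i<k}a_i|x_i-x_k|^2=\sum_{i=1}^ka_i|x_i|^2-2\langle x_k,L(x)\rangle+|x_k|^2\sum_{i=1}^ka_i=0,
\]
and so is constant. As in the proof of Lemma \ref{lem:digits}, the homomorphism $y\mapsto\sum_h(CM)^hy_h$ takes $B_0$ injectively to a set $B\subseteq\Z$ with only constant solutions. For large $M$ we have $|L(B)|\leq(CM)^5<M^6/25\leq|B|^2$, which is condition (d) of Theorem \ref{thm:single}.

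In (iii), we may assume by (ii) that two coefficients are positive and two are negative. For such an equation, with $a_1a_2a_3a_4$ not a square, Hametner and Solymosi \cite[Theorem 2]{HS} proved that $r(N)\gg N^{1/2+\varepsilon}$ for some $\varepsilon>0$. They did so by applying Lemma \ref{lem:HT} to Ruzsa's parabola construction \cite{R1}. Hence condition (c) holds.

For (iv), we treat the coefficients as indeterminates. They may then be given positive real values, whatever the signs of the actual $a_i$, and Behrend's convexity argument becomes available. Earlier results in a similar spirit are those of Ruzsa on equations congruent to convex ones \cite[Theorem 7.5]{R1}, of Shapira on typical systems \cite{Sh}, and of Ko\'sciuszko on random symmetric equations \cite{K}.

Put $q=k-1$, and let $N_h=\binom{h+q}{q}$ be the number of monomials of degree at most $h$ in $t_1,\dots,t_q$. Since $N_h\to\infty$ and $N_{h+1}/N_h\to1$, we can fix $h$, depending only on $k$, such that
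\begin{equation}\label{eq:degree}
2(N_h-2q)>N_{h+1}.
\end{equation}
Consider the $M^{N_h}$ polynomials $P(t_1,\dots,t_q)$ of degree at most $h$ with coefficients in $\{0,\dots,M-1\}$. Each of the integrals
\[
I_i(P)=\int_{[0,1]^q}t_i\,P(t)^2\,dt,\qquad i=1,\dots,q,
\]
is a fixed rational quadratic form in the coefficients of $P$, and so takes $O_k(M^2)$ values. Hence there is a family $\mathcal B$ of these polynomials, with $|\mathcal B|\gg_kM^{N_h-2q}$, on which every $I_i$ is constant.

Let $\mathcal Q$ be the set of integer polynomials in $t_1,\dots,t_q$ of degree at most $h+1$ whose coefficients are at most $qM$ in absolute value. Then $|\mathcal Q|=(2qM+1)^{N_{h+1}}$. By \eqref{eq:degree} we can fix $M$, depending only on $k$, so that $|\mathcal Q|<|\mathcal B|^2$. Define $\Phi_k$ to be the product of the non-zero members of $\mathcal Q$.

Suppose that $\Phi_k(a)\neq0$, where $a=(a_1,\dots,a_q)$, and let $B=\{P(a):P\in\mathcal B\}$. Differences of members of $\mathcal B$ lie in $\mathcal Q$, so $|B|=|\mathcal B|$. For $P_1,\dots,P_k\in\mathcal B$, invariance gives
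\[
\sum_{i=1}^ka_iP_i(a)=Q(a),\qquad\text{where}\quad Q=\sum_{i=1}^qt_i(P_i-P_k)\in\mathcal Q .
\]
Therefore $|L(B)|\leq|\mathcal Q|<|B|^2$. Moreover, if $Q(a)=0$, then $Q$ is the zero polynomial. In that case we integrate the identity
\[
\sum_{i=1}^qt_i(P_i-P_k)^2=\sum_{i=1}^qt_i(P_i^2-P_k^2)-2P_kQ
\]
over $[0,1]^q$. The right-hand side gives $\sum_i(I_i(P_i)-I_i(P_k))=0$. Each term on the left is non-negative on the cube, so $P_i=P_k$ for all $i$. Thus $B$ contains only constant solutions, and condition (d) of Theorem \ref{thm:single} holds. \qed

\section{Final remarks}\label{sect:final}

The restriction to primes in Theorem \ref{thm:single}(b) cannot be dropped, and neither can the coprimality condition in Lemma \ref{lem:genus}. Take the equation $x_1-x_2=2(x_3-x_4)$, which has genus two, and the permutation of $\Z_4$ which interchanges $1$ and $2$. The four points of its graph are distinct modulo $2$. A solution in the graph must therefore have $x_1=x_2$, and then $x_3=x_4$. By Lemma \ref{lem:fibres}, applying this permutation to each base $4$ digit destroys the equation in $\Z_{4^j}$ for every $j$. So an equation can be destroyed for infinitely many moduli without being destroyable.

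Ruzsa \cite{R1} asked whether $r(N)=N^{1/g-o(1)}$ for every equation of genus $g$. If this is true for $g=1$, then Theorems \ref{thm:single} and \ref{thm:examples}(i) show that an invariant equation is destroyable if and only if it has genus one. By Theorem \ref{thm:single}, that classification is equivalent to a positive answer to the following weaker question.

\begin{question}\label{quest:genusone}
Does every invariant equation of genus one satisfy $\gamma>1/2$?
\end{question}

We have not been able to decide this. By Theorem \ref{thm:examples}, a counterexample would be non-convex and would lie on the hypersurface $\Phi_k=0$. In four variables the product of its coefficients would also be a square, a case in which $\gamma\geq1/2$ is known \cite{R1}.

For systems, only the boundary case of Theorem \ref{thm:main} remains.

\begin{question}\label{quest:boundary}
Is there a destroyable invariant system with $\gamma=1/2$?
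\end{question}

Hametner and Tyrrell \cite{HT} conjecture that Lemma \ref{lem:HT} extends to non-degenerate systems with no null sets other than $\emptyset$ and $\{1,\dots,k\}$. By the argument of Section \ref{sect:pfsingle}, this would answer Question \ref{quest:boundary} in the negative for all such systems.

\end{document}
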